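\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\bs}{\boldsymbol}
\newcommand{\A}{{\bs A}}
\newcommand{\B}{{\bs B}}
\newcommand{\G}{{\bs G}}
\newcommand{\bH}{{\bs H}}
\newcommand{\I}{{\bs I}}
\newcommand{\J}{{\bs J}}
\newcommand{\N}{{\bs N}}
\newcommand{\bP}{{\bs P}}
\newcommand{\R}{{\bs R}}
\newcommand{\T}{{\bs T}}
\newcommand{\V}{{\bs V}}
\newcommand{\W}{{\bs W}}
\newcommand{\x}{{\bs x}}
\newcommand{\bv}{{\bs v}}
\newcommand{\bl}{{\bs \ell}}
\newcommand{\bbeta}{{\bs \beta}}
\newcommand{\bxi}{{\bs \xi}}
\newcommand{\bSigma}{{\bs \Sigma}}
\newcommand{\bGamma}{{\bs \Gamma}}
\newcommand{\bDelta}{{\bs \Delta}}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
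\newcommand{\Cov}{{\rm Cov}}
\newcommand{\ind}[1]{{\bf 1}\{#1\}}
\newcommand{\tendp}{\stackrel{P}{\longrightarrow}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Exact conditions for consistency of heritability estimation\\ from summary statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heritability, the share of the variance of a trait that is explained by genetic markers, is commonly estimated from summary statistics by linkage disequilibrium score (LDSC) regression or by the GWASH estimator. Azriel, Davenport and Schwartzman gave sufficient conditions for consistency of these estimators, and weaker conditions that are necessary for mean-square consistency of a truncated GWASH estimator with Gaussian predictors. We determine exactly when the estimators are consistent. GWASH converges in probability to the heritability if and only if the correlation matrix of the predictors satisfies $\lambda_{\max}(\bSigma)^2/\tr(\bSigma^2)\to0$ and the effects satisfy a Lindeberg condition weighted by the LD scores. We obtain the corresponding equivalences for LDSC regression with fixed and with free intercept, and show that standardizing the data in the sample changes none of them. The predictors may be non-Gaussian and arbitrarily dependent, provided their fourth powers are uniformly integrable, and the effects need only a finite variance. It follows that bounded kurtosis of the effects is not necessary for consistency in probability, that the earlier necessary conditions are not sufficient, and that each of GWASH and LDSC can be consistent when the other is not.
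\end{abstract}

\section{Introduction}

A genome-wide association study (GWAS) records a trait and a large number $m$ of genetic markers on $n$ subjects. One of its main goals is to estimate heritability, which in the polygenic linear model is the proportion of the variance of the trait that the markers explain jointly. Individual data are seldom released. What is available is a marginal association score for each marker, together with linkage disequilibrium (LD) scores, which are computed from a reference panel and measure how strongly each marker is correlated with the rest.

Two estimators based on this information are LDSC regression \citep{Bulik}, which regresses the squared association scores on the LD scores, and GWASH \citep{GWASH}, which takes a ratio of their averages. Markers are discrete and dependent, and their effects may be sparse or heavy-tailed. It is therefore important to know how much dependence, and how much concentration of the effects, these estimators can tolerate.

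The most general answer so far is due to \citet{ADS}, hereafter ADS. For $m/n\to\lambda\in(0,\infty)$, their Theorems 2--5 prove consistency of GWASH and of LDSC with fixed intercept under weak dependence (WD) and bounded-kurtosis effects (BKE). Their WD conditions include boundedness of the LD scores, in mean square for GWASH and uniformly for LDSC. Non-Gaussian predictors must also have 8 or 16 bounded moments and fourth-order covariances dominated by Gaussian-type expressions. In the other direction, their Theorem 6 and Corollary 1 show that BKE and $\tr(\bSigma^4)/[\tr(\bSigma^2)]^2\to0$, where $\bSigma$ is the correlation matrix of the predictors, are necessary for ${\cal L}_2$ consistency of a truncated GWASH estimator with Gaussian predictors. The two sets of conditions do not match. Necessity for non-Gaussian predictors and for LDSC was expected by ADS but left open. Moreover, a variance that fails to vanish does not rule out convergence in probability, which is the sense in which consistency was proved.

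In this paper we close these gaps. For each estimator, Theorem \ref{thm:main} gives one condition on the correlations and one on the effects that are together necessary and sufficient for convergence in probability, without truncation. Table \ref{tab:compare} compares the scope of this result with that of ADS.

The proof has two parts. We first show that each estimator, whether consistent or not, is asymptotically an explicit quadratic form in the effects, or a ratio of such expressions after standardization (Theorem \ref{thm:rep}). Truncating the outcome allows the relevant variances to be bounded through $\bSigma$ alone, and this is why no assumption on higher-order dependence is needed. We then characterize the weak law of large numbers for the resulting quadratic forms (Theorem \ref{thm:lln}). The difficulty there is necessity, because the effects have only two moments, their law changes with $m$, and the forms may be indefinite.

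\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & \citet{ADS} & This paper \\
\hline\hline
Moments of predictors & 8 (GWASH), 16 (LDSC) & 4, uniformly integrable \\
Dependence beyond $\bSigma$ & bound on fourth-order covariances & unrestricted \\
Moments of effects, errors & 4 & 2 (uniformly integrable for errors) \\
Dimensions & $m/n\to\lambda\in(0,\infty)$ & $\liminf n\,\tr(\bSigma^2)/m^2>0$ \\
\hline
GWASH & sufficient conditions; weaker necessary & necessary and sufficient \\
 & ones (Gaussian, truncated, ${\cal L}_2$) & \\
LDSC, fixed intercept & sufficient conditions & necessary and sufficient \\
LDSC, free intercept & bias under stratification & necessary and sufficient \\
Standardized versions & second-order approximation of the bias & necessary and sufficient \\
\hline
\end{tabular}
\caption{Assumptions (top) and conclusions about consistency (bottom). The last two rows of the right column use assumptions A3 and A4 of Section \ref{sec:assumptions}, respectively.}
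\label{tab:compare}
\end{table}

Among other works, \citet{GWASH} and \citet{Xue} prove consistency and asymptotic normality for Gaussian predictors, the latter with fixed effects and block-diagonal correlation, and \citet{Jiang} do so under finite-range dependence. More recently, \citet{Gal} computed the bias of moment estimators under misspecified variance components, and \citet{Wang} gave sufficient conditions for consistency of an estimator based on individual data. To our knowledge, no necessary and sufficient condition was previously available for GWASH or LDSC, even with Gaussian predictors.

Several ingredients are borrowed. That the squared association scores carry information on $\bbeta^T\bSigma^2\bbeta$, where $\bbeta$ is the vector of effects, underlies the estimators of \citet{Dicker} and the U-statistics of \citet{Kong}, and we use the decomposition of \citet{Hoeffding}. For positive diagonal matrices, Theorem \ref{thm:lln} is essentially the theorem of \citet{Raikov} on sums of squares; see also \citet{Gine}. \citet{Griffiths} and \citet[Proposition 2.1]{Yaskov} characterize when a weak law holds for a whole class of quadratic forms, the latter through Lindeberg's condition. The sufficiency half of Theorem \ref{thm:lln} is a standard truncation argument of that kind. For necessity we must instead draw conclusions from a single sequence of matrices.

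\section{The estimators and the essential conditions}

\subsection{Model and definitions of heritability}

We use the random-effects model of \citet{Bulik} and ADS,
\begin{equation}\label{eq:model}
y_i=\x_i^T\bbeta+\eps_i,\quad i=1,\ldots,n,\qquad \bbeta=\frac{h}{\sqrt m}\,\bxi ,
\end{equation}
where $h^2\in(0,1)$ is fixed. The vectors $\x_i=(x_{i1},\ldots,x_{im})^T$ are i.i.d.\ with mean zero and a covariance matrix $\bSigma$ with unit diagonal. The entries $\xi_1,\ldots,\xi_m$ of $\bxi$ are i.i.d.\ with mean 0 and variance 1, the $\eps_i$ are i.i.d.\ with mean 0 and variance $1-h^2$, and the three collections are independent. Generic copies are written $\x=(x_1,\ldots,x_m)^T$, $\xi$, $\eps$ and $y$. All limits are taken as $m\to\infty$ and $n=n(m)\to\infty$, and all distributions may depend on $m$.

The parameter $h^2$ is the random-effects heritability. The fixed-effects heritability is
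\[
h^2_\beta:=\frac{\bbeta^T\bSigma\bbeta}{\sigma_\beta^2},\qquad \sigma_\beta^2:=\E(y^2\mid\bbeta)=\bbeta^T\bSigma\bbeta+1-h^2 .
\]
We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\A\preceq\B$ if $\B-\A$ is positive semidefinite. The letters $c,C$ denote positive constants that do not depend on $m$, and $\asymp$ denotes equality up to such constants.

\subsection{The estimators}

The association scores are $u_j:=n^{-1/2}\sum_i x_{ij}y_i$. The population LD scores and their average are
\[
\ell_j:=\sum_{k=1}^m\Sigma_{jk}^2,\qquad \mu:=\frac1m\sum_{j=1}^m\ell_j=\frac{\tr(\bSigma^2)}m .
\]
As in ADS, the reference panel consists of $n$ further independent copies $\x_{i,R}$ of $\x$. With ${\bs S}_R:=n^{-1}\sum_i\x_{i,R}\x_{i,R}^T$, the estimated LD scores are $\hat\ell_{j,R}:=\sum_k ({\bs S}_R)_{jk}^2-m/n$. Since $\E({\bs S}_R)_{jk}^2=\frac{n-1}n\Sigma_{jk}^2+\frac1n\E(x_j^2x_k^2)$, their means are
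\begin{equation}\label{eq:ul}
\ul_j:=\E\,\hat\ell_{j,R}=\frac{n-1}{n}\,\ell_j+\frac mn\,\Cov\left(x_j^2,\frac{\|\x\|^2}m\right).
\end{equation}
For Gaussian predictors, $\ul_j=(1+1/n)\ell_j$.

The three basic estimators have the common form
\begin{equation}\label{eq:est}
\hat h^2:=\frac{\sum_j\hat w_j(u_j^2-1)}{\frac nm\sum_j\hat w_j\hat\ell_{j,R}},\qquad
\hat w_j:=\begin{cases}
1&\text{GWASH},\\
\hat\ell_{j,R}&\text{LDSC with fixed intercept},\\
\hat\ell_{j,R}-\frac1m\sum_k\hat\ell_{k,R}&\text{LDSC with free intercept}.
\end{cases}
\end{equation}
The population weights $w_j$ are obtained from $\hat w_j$ by replacing each $\hat\ell_{k,R}$ with $\ul_k$, and $\W:=\diag(w_j)$.

In practice the data are standardized in the sample. Let $d_j^2:=n^{-1}\sum_ix_{ij}^2$, let $d_{j,R}^2$ be the same quantity in the reference panel, and let $\hat\sigma^2:=n^{-1}\sum_iy_i^2$. Following Section 6 of ADS, the standardized estimator $\tilde h^2$ is \eqref{eq:est} computed, weights included, from
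\[
\tilde u_j:=\frac{u_j}{d_j\hat\sigma},\qquad
\tilde\ell_{j,R}:=\sum_k\frac{({\bs S}_R)_{jk}^2}{d_{j,R}^2d_{k,R}^2}-\frac mn .
\]
An estimator may be defined arbitrarily when one of its denominators is zero.

\subsection{Standing assumptions}\label{sec:assumptions}

The following two assumptions are made for all estimators.
\begin{itemize}
\item A1 ({\em Moments}): the variables $x_j^4$ and $\eps^2$ are uniformly integrable over all $j$ and $m$.
\item A2 ({\em Sample size}): $\nu:=n\mu/m$ is bounded away from zero.
\end{itemize}
Assumption A1 concerns marginal distributions only. It holds for standardized allele counts with allele frequencies bounded away from 0 and 1, whatever their joint distribution, together with any fixed error law of finite variance. Since $\mu\ge1$, A2 holds whenever $m=O(n)$, and it allows $m\gg n$ when the LD scores are large. For Gaussian predictors it says that the expected average of the $u_j^2$ stays away from its null value 1.

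Two variants need one more assumption each.
\begin{itemize}
\item A3 ({\em Free intercept only}): $\sum_j(\ul_j-\frac1m\sum_k\ul_k)^2\ge c\sum_j\ul_j^2$.
\item A4 ({\em Standardization only}): $\max_j|d_j^2-1|\tendp0$.
\end{itemize}
Assumption A3 says that the regressor is not asymptotically collinear with the intercept. Assumption A4 follows from A1 if $m=O(n)$, and for bounded predictors it holds if $\log m=o(n)$ (Lemma \ref{lem:A4}).

\subsection{The essential conditions}

Put $\omega_j:=1$ for GWASH and $\omega_j:=\ell_j$ for both forms of LDSC, and define
\[
t:=\sum_{j=1}^m\omega_j\ell_j,\qquad a_j:=\frac1t\sum_{k=1}^m\Sigma_{jk}^2\,\omega_k .
\]
The numbers $a_j$ are positive and sum to one. They measure the influence of the $j$-th effect on the estimator. For GWASH, $a_j=\ell_j/\sum_k\ell_k$. For any nonnegative vector $a$ let
\[
L(a):=\sum_{j=1}^m\E\min\left(a_j\xi^2,\;a_j^2\xi^4\right).
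\]
The two conditions are as follows.
\begin{itemize}
\item WD$_*$ ({\em No dominant direction}): $\|\bSigma\W\bSigma\|/t\to0$.
\item LE ({\em Lindeberg effects}): $L(a)\to0$.
\end{itemize}
For GWASH, WD$_*$ reads $\|\bSigma\|^2/\tr(\bSigma^2)\to0$, which is equivalent to the spectral condition in Corollary 1 of ADS. For LDSC with fixed intercept and Gaussian predictors it reads $\|\bSigma\,\diag(\ell_j)\bSigma\|/\sum_j\ell_j^2\to0$.

Condition LE is equivalent to Lindeberg's condition for the array $\sqrt{a_j}\,\xi_j$, because $\delta z\ind{z>\delta}\le\min(z,z^2)\le\delta z+z\ind{z>\delta}$ for $z\ge0$ and $0<\delta\le1$. In our notation, the BKE condition of ADS is $\E\xi^4/m\to0$. Thus LE differs from BKE in two ways: the fourth moment is truncated, and the equal weights $1/m$ are replaced by the $a_j$.

\section{Consistency of the estimators}

\subsection{Necessary and sufficient conditions}

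\begin{theorem}\label{thm:main}
Consider Model \eqref{eq:model} under A1 and A2. Let $\hat h^2$ be any of the three estimators in \eqref{eq:est}, assuming A3 if the intercept is free.
\begin{enumerate}
\item $\hat h^2\tendp h^2$ if and only if WD$_*$ and LE hold.
\item Under A4, $\tilde h^2\tendp h^2$ if and only if WD$_*$ and LE hold.
\end{enumerate}
\end{theorem}

In particular, consistency of GWASH depends on the joint distribution of the predictors only through $\bSigma$. Theorem \ref{thm:main} is deduced from the next two results. All proofs are in Appendix \ref{app:proofs}.

\subsection{Reduction to a quadratic form in the effects}

Define the deterministic quantities
\[
D:=\frac nm\sum_jw_j\ul_j,\qquad b:=\frac{\tr\,\W}{D},\qquad \bGamma:=\E\left[(\x^T\W\x)\,\x\x^T\right],
\]
\[
\B:=\frac{(n-1)\bSigma\W\bSigma+\bGamma}{mD},\qquad \tilde\B:=\B-(b+h^2)\frac{\bSigma}m .
\]
Lemma \ref{lem:weights} shows that $D>0$. By \eqref{eq:ul}, $\tr\,\B=1+b$, and hence $\tr\,\tilde\B=1-h^2$.

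\begin{theorem}\label{thm:rep}
Under the assumptions of the respective parts of Theorem \ref{thm:main}, and whether or not WD$_*$ and LE hold,
\begin{enumerate}
\item $\hat h^2-h^2=h^2\left(\bxi^T\B\bxi-\tr\,\B\right)+o_p(1)$;
\item $\tilde h^2-h^2=h^2\left(\bxi^T\tilde\B\bxi-\tr\,\tilde\B\right)/\sigma_\beta^2+o_p(1)$.
\end{enumerate}
\end{theorem}

The sampling of subjects, the errors and the reference panel therefore never cause inconsistency under our assumptions. Only the realized effects can do so. Theorem \ref{thm:rep} also describes what happens when consistency fails. For example, suppose that all correlations equal a constant $\rho>0$ and that the law of $\xi$ is fixed. For GWASH, $b\to0$ and $\bxi^T\B\bxi=(\sum_j\xi_j)^2/m+o_p(1)$. Hence $\hat h^2$ and $\tilde h^2$ converge in distribution to $h^2Z^2$ and $h^2Z^2/[1+\rho h^2(Z^2-1)]$, where $Z$ is standard normal.

\subsection{A law of large numbers for quadratic forms}

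The matrices $\B$ and $\tilde\B$ need not be positive semidefinite, since the weights $w_j$ may be negative and standardization subtracts a multiple of $\bSigma$. Their indefinite part, however, is dominated by a matrix whose diagonal is spread evenly over the coordinates. This turns out to prevent cancellation.

\begin{theorem}\label{thm:lln}
For each $m$, let $\xi_1,\ldots,\xi_m$ be i.i.d.\ with mean 0 and variance 1. Let $\A=\bP+\R$ and $\N$ be deterministic symmetric matrices with $\bP\succeq0$ and $-\N\preceq\R\preceq\N$. Suppose that
\[
\tr\,\A\ge c,\qquad c\le\tr\,\bP\le C,\qquad \max_jP_{jj}\to0,\qquad m\sum_jN_{jj}^2\le C .
\]
Then $\bxi^T\A\bxi-\tr\,\A\tendp0$ if and only if $\|\A\|\to0$ and $L(P_{11},\ldots,P_{mm})\to0$.
\end{theorem}

\subsection{Comparison with the earlier conditions}

\begin{corollary}\label{cor:simple}
Under the assumptions of Theorem \ref{thm:main}, the following hold for the basic and the standardized estimators.
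\begin{enumerate}
\item If the law of $\xi$ does not depend on $m$, or more generally if $\xi^2$ is uniformly integrable, then consistency is equivalent to WD$_*$ alone.
\item If $\frac1m\sum_j\ell_j^2$ is bounded, then GWASH is consistent if and only if
\begin{equation}\label{eq:simple}
\|\bSigma\|=o(\sqrt m)\qquad\text{and}\qquad\E\min(\xi^2,\xi^4/m)\to0 .
\end{equation}
If $\max_j\ell_j$ is bounded, then \eqref{eq:simple} is also sufficient for both forms of LDSC.
\end{enumerate}
\end{corollary}

Part (ii) contains the consistency conclusions of Theorems 2--5 of ADS. Indeed, each of their WD conditions gives the required bound on the LD scores (note that $\ul_j-\ell_j$ is bounded when $m=O(n)$) as well as $\|\bSigma\|^4\le\tr(\bSigma^4)=o(m^2)$, and BKE implies the second half of \eqref{eq:simple}. The following examples show how the exact conditions differ from the earlier ones. In all of them $m=O(n)$, and block sizes and counts are rounded to integers.

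\begin{example}[Unbounded LD scores]
Fix the law of $\xi$ and let $\Sigma_{jk}=(1+|j-k|)^{-\gamma}$ with $0<\gamma<1$. Then $\|\bSigma\|\asymp m^{1-\gamma}$, while $\tr(\bSigma^2)$ is of order $m^{2-2\gamma}$, $m\log m$ or $m$ according as $\gamma<1/2$, $\gamma=1/2$ or $\gamma>1/2$. For any predictors that satisfy A1 and have this correlation, GWASH is therefore consistent exactly when $\gamma\ge1/2$. If instead the predictors form $k$ uncorrelated blocks of $m/k$ identical variables, then GWASH and LDSC with fixed intercept are consistent exactly when $k\to\infty$, however slowly, although $\ell_j=m/k$.
\end{example}

\begin{example}[BKE is not necessary]\label{ex:bke}
By Corollary \ref{cor:simple}(i), scaled $t$-distributed effects with any fixed number of degrees of freedom above 2 satisfy LE. For an example with finite fourth moments, take $\bSigma=\I$ and a symmetric $\xi$ with $|\xi|=m$ with probability $m^{-3}$ and $|\xi|$ constant otherwise. Then $\E\xi^4\ge m$, so BKE fails, but $\E\min(\xi^2,\xi^4/m)\le2/m$. This does not contradict Corollary 1 of ADS, which concerns ${\cal L}_2$ convergence.
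\end{example}

\begin{example}[The earlier necessary conditions are not sufficient]\label{ex:sparse}
Let $\xi$ be symmetric with $|\xi|=p^{-1/2}$ with probability $p$ and $\xi=0$ otherwise. Then BKE means $mp\to\infty$, whereas $L(a)=\sum_ja_j\min(1,a_j/p)$. Take Gaussian predictors that are independent except for $m^{1/2}$ blocks of $m^{1/4}$ identical variables. Here $\tr(\bSigma^2)\sim2m$ and $\tr(\bSigma^4)\sim m^{3/2}$. For GWASH, the predictors in the blocks have $a_j\sim m^{-3/4}/2$ and carry half of the total weight. So GWASH is consistent exactly when $mp/m^{1/4}\to\infty$. For $p=m^{-7/8}$ it is inconsistent, although both necessary conditions of ADS hold.
\end{example}

\begin{example}[Neither estimator dominates]
Take Gaussian predictors and effects, and consider LDSC with fixed intercept. If the predictors are independent except for one block of $m^{2/5}$ identical variables, the ratio in WD$_*$ tends to 0 for GWASH and to 1 for LDSC, so only GWASH is consistent. Now take $m^{1/6}$ independent blocks of $m^{1/3}$ identical variables, and let the remaining predictors form one further independent block with common correlation $m^{-1/2}$. The ratio tends to $1/2$ for GWASH and is of order $m^{-1/6}$ for LDSC, so only LDSC is consistent.
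\end{example}

\section{Fixed-effects heritability}

Theorem \ref{thm:lln} also determines when the two definitions of heritability agree.

\begin{corollary}\label{cor:defs}
In Model \eqref{eq:model}, $\E(h_\beta^2-h^2)^2\to0$ if and only if $\tr(\bSigma^2)/m^2\to0$ and $\E\min(\xi^2,\xi^4/m)\to0$.
\end{corollary}

Theorem 1 of ADS states this with BKE in place of the second condition, and Example \ref{ex:bke} shows that its ``only if'' part has to be amended. The argument of ADS correctly characterizes ${\cal L}_2$ convergence of $\bbeta^T\bSigma\bbeta$. That is a stronger property than ${\cal L}_2$ convergence of the bounded variable $h_\beta^2$.

When the two definitions disagree, a standardized estimator may still follow $h_\beta^2$.

\begin{proposition}\label{prop:fixed}
Assume A1, A2 and A4. The standardized GWASH estimator satisfies $\tilde h^2-h_\beta^2\tendp0$ for every sequence of laws of $\xi$ if and only if
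\begin{equation}\label{eq:fixed}
\left\|\frac{\bSigma^2}{\tr(\bSigma^2)}-\frac{\bSigma}m\right\|\to0\qquad\text{and}\qquad\sum_{j=1}^m\left|\frac{\ul_j}{\sum_k\ul_k}-\frac1m\right|\to0 .
\end{equation}
\end{proposition}

Gaussian AR(1) predictors satisfy \eqref{eq:fixed}. For them, standardized GWASH estimates $h_\beta^2$ consistently even if only a few effects are nonzero. Its departure from $h^2$ in that situation is the departure of $h_\beta^2$ itself.

\section{Discussion}

\subsection{Summary}

Under marginal moment assumptions and a lower bound on the sample size, consistency of GWASH and LDSC is equivalent to two conditions. No single direction may dominate the matrix $\bSigma\W\bSigma$, and the effects must satisfy a Lindeberg condition with weights determined by LD. The same conditions govern the basic and the standardized estimators.

\subsection{Implications for GWAS}

Discreteness of the genotypes, higher-order dependence among them, and large LD scores are not in themselves obstacles to consistency. The obstacles are an LD component that is large compared with all the others together, and causal variants that are too few in regions of high LD. Example \ref{ex:sparse} shows that the second cannot be diagnosed from the distribution of the effects alone. Since the spectral condition depends on the weights, it should be examined separately for each estimator.

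\subsection{Extensions}

We have not obtained rates of convergence or central limit theorems, and we have not treated the regime $\nu\to0$ or a reference panel of a different size. Two topics of ADS also lie outside Theorem \ref{thm:main}: the two-step weighted estimators, and stratification that shifts the mean of the outcome. In particular, our result for the free intercept concerns Model \eqref{eq:model} and does not affect their finding that this estimator is biased under such stratification.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Preliminary bounds}

We take $n\ge2$. The letter $K$ denotes a truncation level, and the constants $c,C$ never depend on it. Write $|\W|:=\diag(|w_j|)$ and
\[
s:=\tr\,|\W|,\qquad r:=\frac{\|\x\|^2}m,\qquad r_w:=\frac{\x^T|\W|\x}{s}.
\]
Each of $x_j^2$, $r$ and $r_w$ is a convex combination of $x_1^2,\ldots,x_m^2$. If $q$ is such a combination, then $\E q=1$, and $q^2$ is at most the same combination of the $x_j^4$. By A1 and $2qq'\le q^2+q'^2$, the products $qq'$ of two such combinations are uniformly integrable. Therefore
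\begin{equation}\label{eq:delta}
\E(qq')\le C,\qquad \delta(K):=\sup_{m,q,q'}\E\left[qq'\ind{q>K}\right]\to0\quad\text{as }K\to\infty .
\end{equation}
Since $\ell_j=(\bSigma^2)_{jj}$ and $\bSigma^2\preceq\|\bSigma\|\bSigma$,
\begin{equation}\label{eq:basic}
1\le\ell_j\le\|\bSigma\|\le\|\bSigma\|_F=\sqrt{m\mu},\qquad \frac{\|\bSigma\|_F}{m\nu}=\frac1{\sqrt{n\nu}}\to0 .
\end{equation}
Assumption A2 means that $m/n\le C\mu$. The covariances in \eqref{eq:ul} are bounded, and their sum is $m\Var(r)\ge0$. Hence
\begin{equation}\label{eq:ulbound}
\left|\ul_j-\tfrac{n-1}n\ell_j\right|\le C\mu,\qquad \frac{m\mu}2\le\sum_j\ul_j\le Cm\mu .
\end{equation}
Finally, if $Y_1,\ldots,Y_n$ are i.i.d.\ copies of an integrable vector $Y$ in a Euclidean space, then splitting at $\|Y\|=K$ gives
\begin{equation}\label{eq:wlln}
\E\Big\|\frac1n\sum_iY_i-\E Y\Big\|\le\frac K{\sqrt n}+2\,\E\left[\|Y\|\ind{\|Y\|>K}\right].
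\end{equation}

\begin{lemma}\label{lem:weights}
Under the assumptions of Theorem \ref{thm:main}(i):
\begin{enumerate}
\item $w_j=\alpha\omega_j+e_j$, where $1/2\le\alpha\le1$ and $\bar e:=\max_j|e_j|$ satisfies $m\bar e^2\sum_j\ell_j^2\le Ct^2$;
\item $D\asymp nt/m$, $\sum_j|w_j|\ell_j\le Ct$, $s\le Ct/\mu\asymp D/\nu$, and $0\le b\le C/\nu$;
\item $\max_j|w_j|\le Ct\|\bSigma\|/(m\mu^2)$ and $\big\||\W|^{1/2}\bSigma|\W|^{1/2}\big\|_F=o(D)$;
\item $\max_ja_j\le m^{-1/4}$;
\item the matrix $\bGamma_+:=s\,\E(r_w\x\x^T)$ satisfies $\pm\bGamma\preceq\bGamma_+$, $(\bGamma_+)_{jj}\le CD/\nu$ and $\|\bGamma_+\|=o(mD)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:weights}:}
For GWASH, $t=m\mu$. For LDSC, $t=\sum_j\ell_j^2\ge m\mu^2$.

(i) For GWASH take $\alpha=1$ and $e_j=0$. For both forms of LDSC take $\alpha=(n-1)/n$. Then $\bar e\le C\mu$ by \eqref{eq:ulbound}, so $m\bar e^2\le Ct$.

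(ii) For GWASH all the claims follow from \eqref{eq:ulbound}. For LDSC, $|w_j|\le\ell_j+C\mu$ gives $\sum_j|w_j|\ell_j\le Ct$ and $s\le Cm\mu\le Ct/\mu$. Let $\bl$ and $\underline\bl$ be the vectors of the $\ell_j$ and the $\ul_j$. By \eqref{eq:ulbound},
\[
\|\underline\bl\|\le\|\bl\|+C\sqrt m\mu\le C\|\bl\|,\qquad \|\underline\bl\|\ge\sqrt m\mu/2,\qquad \|\bl\|\le2\|\underline\bl\|+C\sqrt m\mu\le C\|\underline\bl\| .
\]
Thus $\sum_j\ul_j^2\asymp t$. The sum $\sum_jw_j\ul_j$ equals $\sum_j\ul_j^2$ for a fixed intercept, and has the same order by A3 for a free intercept. So $D\asymp nt/m=\nu t/\mu$. In all cases $0\le\tr\,\W\le s$, which bounds $b$.

(iii) By \eqref{eq:basic}, $\mu\le\|\bSigma\|$, and this is the first claim for GWASH. For LDSC use $|w_j|\le C\|\bSigma\|$ and $t\ge m\mu^2$. Consequently
\[
\sum_{j,k}|w_j||w_k|\Sigma_{jk}^2\le\max_j|w_j|\sum_k|w_k|\ell_k\le\frac{Ct^2\|\bSigma\|}{m\mu^2}\le CD^2\frac{\|\bSigma\|}{m\nu^2}=o(D^2).
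\]

(iv) For GWASH, $ta_j=\ell_j\le\sqrt t$ by \eqref{eq:basic}. For LDSC, Cauchy--Schwarz gives $ta_j\le(\sum_k\Sigma_{jk}^4)^{1/2}t^{1/2}\le(\ell_jt)^{1/2}\le t^{3/4}$. In both cases $t\ge m$.

(v) The first two claims follow from $|\x^T\W\x|\le sr_w$, \eqref{eq:delta} and (ii). Split the expectation at $r_w=K$ and bound the norm of the upper part by its trace. This gives $\|\bGamma_+\|\le s[K\|\bSigma\|+m\delta(K)]$, so $\|\bGamma_+\|/(mD)\le CK\|\bSigma\|/(m\nu)+C\delta(K)$. Let $m\to\infty$ and then $K\to\infty$. \qed

\begin{lemma}\label{lem:A4}
A4 holds if A1 holds and $m=O(n)$. It also holds if the $x_j$ are uniformly bounded and $\log m=o(n)$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:A4}:}
Split $x_{ij}^2$ at level $K$. Apply Hoeffding's inequality to the lower part and Chebyshev's inequality to the upper part. For $\epsilon>0$, the union bound gives
\[
P\Big(\max_j|d_j^2-1|>2\epsilon\Big)\le2m\exp(-2n\epsilon^2/K^2)+\frac{m\,\delta(K)}{n\epsilon^2}.
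\]
In the first case let $m\to\infty$ and then $K\to\infty$. In the second case $\delta(K)=0$ for some $K$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We use Theorems \ref{thm:rep} and \ref{thm:lln}, which are proved below. Let $\A=\B$ and $\vartheta=0$ for Part (i), and let $\A=\tilde\B$ and $\vartheta=h^2$ for Part (ii). We have $\sigma_\beta^2\ge1-h^2$ and $\E\sigma_\beta^2=1$. By Theorem \ref{thm:rep}, consistency is therefore equivalent in both parts to $\bxi^T\A\bxi-\tr\,\A\tendp0$.

To apply Theorem \ref{thm:lln}, put
\[
\bP:=\frac{\alpha(n-1)}{mD}\bSigma\,\diag(\omega_j)\bSigma,\qquad \R:=\A-\bP,\qquad
\N:=\frac{C\bar e}{t}\bSigma^2+\frac{\bGamma_+}{mD}+\frac{C}{m}\bSigma .
\]
By Lemma \ref{lem:weights}(i), (ii) and (v), $-\N\preceq\R\preceq\N$ for a suitable $C$. Moreover $N_{jj}\le C(\bar e\ell_j/t+1/m)$, so $m\sum_jN_{jj}^2\le C$. Next, $P_{jj}=a_j\,\alpha(n-1)t/(mD)\asymp a_j$ uniformly in $j$, so $\tr\,\bP\asymp1$ and $\max_jP_{jj}\to0$. Finally, $\tr\,\A\ge1-h^2$. By Theorem \ref{thm:lln} and Lemma \ref{lem:L}(i) below, consistency is equivalent to LE together with $\|\A\|\to0$.

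It remains to show that $\|\A\|\to0$ is equivalent to WD$_*$. Let $\bH:=(n-1)\bSigma\W\bSigma/(mD)$, so that WD$_*$ means $\|\bH\|\to0$. By Lemma \ref{lem:weights}(ii), (v) and \eqref{eq:basic},
\begin{equation}\label{eq:H}
\|\B-\bH\|\to0,\qquad \frac{b\|\bSigma\|}m\to0,\qquad \tr\,\bH=1+b-\frac{\tr\,\bGamma}{mD}=1+O(1/\nu).
\end{equation}
Thus $\|\A\|\to0$ if and only if $\|\bH-\vartheta\bSigma/m\|\to0$. This proves Part (i).

For Part (ii) it suffices to show that, for each $\vartheta\in\{0,h^2\}$, the convergence $\|\bH-\vartheta\bSigma/m\|\to0$ implies $\|\bSigma\|/m\to0$. Suppose instead that $\|\bSigma\|\ge cm$ along a subsequence. Along it, $\mu\ge c^2m$ by \eqref{eq:basic}, so $\nu\to\infty$ and $\tr\,\bH\to1$. By Lemma \ref{lem:weights}(ii), (iii) and $\|\bSigma\|\le m$,
\[
\pm\bH\preceq\frac{C\|\bSigma\|}{m\mu^2}\bSigma^2\preceq C(\bSigma/m)^2 .
\]
Let ${\bs\Pi}$ be the projection onto the eigenspaces of $\bSigma/m$ with eigenvalues larger than $\epsilon$. Since $\tr(\bSigma/m)=1$, its rank is at most $1/\epsilon$, and $|\tr[(\I-{\bs\Pi})\bH]|\le C\epsilon$. Hence
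\[
\frac1\epsilon\|\bH-\vartheta\bSigma/m\|\ge\tr\left[{\bs\Pi}(\bH-\vartheta\bSigma/m)\right]\ge1-\vartheta-C\epsilon-o(1).
\]
As $\vartheta<1$, a small fixed $\epsilon$ gives a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:rep}}

We need three lemmas. The first will be applied both to the LD scores and to the association scores.

\begin{lemma}\label{lem:U}
Let $(\x_i,z_i)$ be i.i.d.\ copies of $(\x,z)$, where $z$ is real and $\E(z^2\|\x\|^2)<\infty$. Put ${\bs g}:=\E(z\x)$, let $\V$ be a deterministic diagonal matrix, and let $U:=n^{-1}\sum_{i\ne i'}z_iz_{i'}\x_i^T\V\x_{i'}$. Then $\E U=(n-1){\bs g}^T\V{\bs g}$ and, for every $K>0$,
\[
\Var(U)\le4n\kappa\,{\bs g}^T|\V|{\bs g}+2\kappa^2,\qquad
\kappa:=K\big\||\V|^{1/2}\bSigma|\V|^{1/2}\big\|_F+\E\left[z^2\,\x^T|\V|\x\,\ind{z^2>K}\right].
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:U}:}
Let $\bv_i:=z_i|\V|^{1/2}\x_i$, with mean $\bar\bv=|\V|^{1/2}{\bs g}$ and covariance matrix $\G$. Then
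\[
0\preceq\G\preceq K|\V|^{1/2}\bSigma|\V|^{1/2}+\E\left[\bv_1\bv_1^T\ind{z_1^2>K}\right].
\]
On positive semidefinite matrices the Frobenius norm is monotone and bounded by the trace, so $\|\G\|_F\le\kappa$. Let $\J$ be the diagonal matrix of signs of $\V$. We have
\[
nU=n(n-1)\bar\bv^T\J\bar\bv+2(n-1)\sum_i\bar\bv^T\J(\bv_i-\bar\bv)+\sum_{i\ne i'}(\bv_i-\bar\bv)^T\J(\bv_{i'}-\bar\bv).
\]
The two sums are centered and uncorrelated. Therefore
\[
n^2\Var(U)=4n(n-1)^2\,\bar\bv^T\J\G\J\bar\bv+2n(n-1)\tr(\J\G\J\G)\le4n^3\kappa\|\bar\bv\|^2+2n^2\kappa^2 .
\]
\qed

\begin{lemma}\label{lem:ld}
Under A1 and A2, $\|\hat\bl_R-\underline\bl\|_p=o_p(\|\bl\|_p)$ for $p=1,2$, where $\|\cdot\|_p$ is the $p$-norm on $\mathbb R^m$. Under A4 in addition, the same holds for $\tilde\bl_R$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:ld}:}
We omit the subscript $R$ from the rows of the panel and write $r_i:=\|\x_i\|^2/m$. Let $U_j$ be the statistic of Lemma \ref{lem:U} with $z=x_j$ and $\V=\I$. Then
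\begin{equation}\label{eq:ldsplit}
\hat\ell_{j,R}-\ul_j=\frac{U_j-\E U_j}n+\frac mn\left[\frac1n\sum_ix_{ij}^2r_i-\E(x_j^2r)\right].
\end{equation}
For $U_j$ we have $\|{\bs g}\|^2=\ell_j$ and $\kappa\le K\|\bSigma\|_F+m\delta(K)=n\mu\epsilon$, where $\epsilon:=K(n\nu)^{-1/2}+\delta(K)/\nu$. Hence $\sum_j\Var(U_j/n)\le(4\epsilon+2\epsilon^2)m\mu^2$. Letting $m\to\infty$ and then $K\to\infty$ shows that this sum is $o(m\mu^2)$.

For the second term in \eqref{eq:ldsplit}, consider the vector $Y:=m^{-1/2}r\,(x_1^2,\ldots,x_m^2)^T$. Its norm is at most $\frac1m\sum_jx_j^4$, which is uniformly integrable. By \eqref{eq:wlln}, the vector of the bracketed terms has norm $o_p(\sqrt m)$. Since $m/n\le C\mu$, we obtain $\|\hat\bl_R-\underline\bl\|_2=o_p(\sqrt m\mu)$. This gives both claims, because $\|\bl\|_2\ge\sqrt m\mu$, $\|\bl\|_1=m\mu$ and $\|\cdot\|_1\le\sqrt m\|\cdot\|_2$.

Under A4, $|\tilde\ell_{j,R}-\hat\ell_{j,R}|\le o_p(1)(\hat\ell_{j,R}+m/n)$, with the same $o_p(1)$ for all $j$. By what was just shown and \eqref{eq:ulbound}, the vector with entries $\hat\ell_{j,R}+m/n$ has $p$-norm $O_p(\|\bl\|_p)$. \qed

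\begin{lemma}\label{lem:fourth}
For a deterministic $\bv\in\mathbb R^m$ let $\Phi(\bv):=\E(\x^T\bv)^4$. Under A1, $\Phi(\bbeta)=O_p(1)$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:fourth}:}
For $K\ge1$ let $\beta_j':=\beta_j\ind{|\beta_j|\le K}$. Since $\E\beta_j=0$ and $\E\beta_j^2\le1/m$,
\[
P(\bbeta'\ne\bbeta)\le K^{-2},\qquad|\E\beta_j'|\le\frac1{mK},\qquad \E(\beta_j'-\E\beta_j')^4\le\frac{4K^2}m .
\]
In particular $|\x^T\E\bbeta'|\le\sqrt r$. Conditionally on $\x$, the formula for the fourth moment of an independent sum gives
\[
\E\left[(\x^T\bbeta')^4\mid\x\right]\le8\Big(3r^2+\frac{4K^2}m\sum_jx_j^4\Big)+8r^2 .
\]
So $\E\Phi(\bbeta')\le CK^2$, and $P(\Phi(\bbeta)>K^4)\le C/K^2$. \qed

\medskip
\noindent{\bf Proof of Part (i):}
{\em Step 1: removing the reference panel.} Let $\check\bl$ be $\hat\bl_R$ or, under A4, $\tilde\bl_R$, and let $\check{\bs w}$ be the corresponding weights. For GWASH, $\check{\bs w}={\bs w}$ and $\|\bl\|_1=t$. For LDSC, the vectors $\check{\bs w}-{\bs w}$ and $\check\bl-\underline\bl$ have norm $o_p(\sqrt t)$ by Lemma \ref{lem:ld}, while ${\bs w}$ and $\underline\bl$ have norm $O(\sqrt t)$. In all cases, Lemmas \ref{lem:weights}(ii) and \ref{lem:ld} give
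\begin{equation}\label{eq:den}
\frac nm\sum_j\check w_j\check\ell_j=D\,[1+o_p(1)].
\end{equation}
Next, $\E(u_j^2\mid\bbeta)=(n-1)(\bSigma\bbeta)_j^2+\E(x_j^2y^2\mid\bbeta)$. Averaging over $\bbeta$ gives $\E u_j^2=1+h^2\frac nm\ul_j$, so $\E(u_j^2+1)\le C\frac nm(\ell_j+\mu)$ by A2. It follows that
\begin{equation}\label{eq:swap}
\sum_j|w_j|(u_j^2+1)=O_p(D),\qquad\sum_j|\check w_j-w_j|(u_j^2+1)=o_p(D).
\end{equation}
Indeed, the first sum has mean at most $C\frac nm(t+\mu s)\le CD$. The second is zero for GWASH. For LDSC, its conditional mean given the reference panel is at most $C\frac nm\|\check{\bs w}-{\bs w}\|\sqrt t=o_p(D)$, and the conditional Markov inequality applies.

{\em Step 2: concentration given the effects.} For $M>0$ let
\[
{\cal B}_M:=\left\{\bv\in\mathbb R^m:\ \Phi(\bv)\le M,\ \ n\,\bv^T\bSigma|\W|\bSigma\bv\le MD\right\}.
\]
We have $\E(n\bbeta^T\bSigma|\W|\bSigma\bbeta)=h^2\frac nm\sum_j|w_j|\ell_j\le CD$. With Lemma \ref{lem:fourth}, this shows that $\sup_mP(\bbeta\notin{\cal B}_M)\to0$ as $M\to\infty$. Fix $M$ and condition on a value $\bbeta\in{\cal B}_M$. The bounds that follow are uniform over such values.

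The variables $y^2$ and $y^2r_w$ are uniformly integrable under these conditional laws. To see this, use $y^2\le2(\x^T\bbeta)^2+2\eps^2$. The variable $(\x^T\bbeta)^2$ has second moment at most $M$. For any event ${\cal E}$, the expectation of $(\x^T\bbeta)^2r_w{\bf 1}_{\cal E}$ is at most $[M\,\E(r_w^2{\bf 1}_{\cal E})]^{1/2}$, and $r_w^2$ is uniformly integrable. Finally, $\eps^2r_w$ is a product of independent uniformly integrable variables.

Now write
\[
\sum_jw_ju_j^2=U+\frac1n\sum_iy_i^2\,\x_i^T\W\x_i ,
\]
where $U$ is the statistic of Lemma \ref{lem:U} with $z=y$, $\V=\W$ and ${\bs g}=\bSigma\bbeta$. We have $|y^2\x^T\W\x|\le sy^2r_w$ and $s\le CD$. By \eqref{eq:wlln}, the second term differs from its conditional mean by $o_p(D)$. In the same way, $\hat\sigma^2-\sigma_\beta^2=o_p(1)$. For $U$, Lemma \ref{lem:weights}(iii) gives
\[
\kappa/D\le K\cdot o(1)+C\,\E\left[y^2r_w\ind{y^2>K}\mid\bbeta\right],\qquad \Var(U\mid\bbeta)\le4MD\kappa+2\kappa^2 .
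\]
Letting $m\to\infty$ and then $K\to\infty$ shows that $\Var(U\mid\bbeta)=o(D^2)$. The conditional mean of $\sum_jw_ju_j^2$ is $(n-1)\bbeta^T\bSigma\W\bSigma\bbeta+\bbeta^T\bGamma\bbeta+(1-h^2)\tr\,\W$. Since $M$ is arbitrary, we have unconditionally
\begin{equation}\label{eq:num}
\frac1D\sum_jw_ju_j^2=h^2\bxi^T\B\bxi+(1-h^2)b+o_p(1),\qquad\hat\sigma^2=\sigma_\beta^2+o_p(1).
\end{equation}
By \eqref{eq:den}, \eqref{eq:swap} and \eqref{eq:num},
\[
\hat h^2=\frac1D\sum_jw_ju_j^2-b+o_p(1)=h^2(\bxi^T\B\bxi-b)+o_p(1).
\]
This is the claim, because $\tr\,\B=1+b$.

\medskip
\noindent{\bf Proof of Part (ii):}
By A4, \eqref{eq:num} and $\sigma_\beta^2\ge1-h^2$, we have $\tilde u_j^2=[1+o_p(1)]u_j^2/\sigma_\beta^2$ uniformly in $j$. Then \eqref{eq:den}, \eqref{eq:swap} and \eqref{eq:num} give
\begin{equation}\label{eq:std}
\tilde h^2=\frac{h^2\bxi^T\B\bxi+(1-h^2)b}{\sigma_\beta^2}-b+o_p(1)
=\frac{h^2\,\bxi^T(\B-b\bSigma/m)\bxi}{\sigma_\beta^2}+o_p(1),
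\end{equation}
where we used $\sigma_\beta^2=h^2\bxi^T\bSigma\bxi/m+1-h^2$. Subtracting $h^2$ and using this identity again completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:lln}}

\begin{lemma}\label{lem:L}
Let $a,a',a''$ be any sequences of nonnegative vectors in $\mathbb R^m$.
\begin{enumerate}
\item If $a_j\le C(a_j'+a_j'')$ for all $j$, $L(a')\to0$ and $L(a'')\to0$, then $L(a)\to0$.
\item If $\sum_ja_j\ge c$, $L(a)\to0$ and $m\sum_j(a_j')^2\le C$, then $L(a')\to0$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:L}:}
The function $\psi(z):=\min(z,z^2)$ is increasing and satisfies $\psi(\lambda z)\le\lambda^2\psi(z)$ for $\lambda\ge1$. Hence $\psi(z+z')\le4\psi(z)+4\psi(z')$, and (i) follows.

For (ii), let $F(z):=\E[\xi^2\min(1,z\xi^2)]$, so that $L(a)=\sum_ja_jF(a_j)$. The function $F$ is nondecreasing, and $F(z)\le(1+z/z_0)F(z_0)$ for all $z\ge0$ and $z_0>0$. Take $z_0=c/(2m)$. The entries with $a_j\ge z_0$ sum to at least $c/2$, so $F(z_0)\le2L(a)/c\to0$. Therefore $L(a')\le F(z_0)\sum_j[a_j'+2m(a_j')^2/c]\to0$. \qed

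\medskip
We turn to the theorem. Replacing $\N$ by $\N+\I/m$ preserves the assumptions, so we may suppose that $N_{jj}\ge1/m$. Let $\T:=\bP+\N$ and $p_j:=T_{jj}$. Then
\[
-\T\preceq\A\preceq\T,\qquad p_j\ge\frac1m,\qquad\sum_jp_j\le C,\qquad\max_jp_j\to0 .
\]
By polarization, $2\bv^T\A\bv'\le\bv^T\T\bv+\bv'^T\T\bv'$ for all vectors $\bv,\bv'$. Taking multiples of coordinate vectors gives $A_{jk}^2\le p_jp_k$, and so $\|\A\|_F\le C$. Summing $|\bv^T\A\bv|\le\bv^T\T\bv$ over an orthonormal eigenbasis of $\A$ bounds the sum of its absolute eigenvalues by $\tr\,\T$. Hence $\|\A\|_F^2\le C\|\A\|$.

Let $L_A:=L(|A_{11}|,\ldots,|A_{mm}|)$. We have $\big||A_{jj}|-P_{jj}\big|\le N_{jj}$, and both $\sum_j|A_{jj}|$ and $\sum_jP_{jj}$ are at least $c$. By Lemma \ref{lem:L}, $L(P_{11},\ldots,P_{mm})\to0$ if and only if $L_A\to0$. It is thus enough to prove that
\begin{equation}\label{eq:goal}
\bxi^T\A\bxi-\tr\,\A\tendp0\quad\Longleftrightarrow\quad\|\A\|_F\to0\ \text{ and }\ L_A\to0 .
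\end{equation}
Below, $\A^\circ$ denotes $\A$ with its diagonal set to zero.

\medskip
\noindent{\bf Proof of sufficiency:}
We have $\E(\bxi^T\A^\circ\bxi)^2=2\|\A^\circ\|_F^2$. Split each term $A_{jj}\xi_j^2$ according to whether $|A_{jj}|\xi_j^2\le1$. The sum of the lower parts has variance at most $L_A$, and the sum of the upper parts has absolute mean at most $L_A$. Hence $\E|\bxi^T\A\bxi-\tr\,\A|\le\sqrt2\|\A\|_F+\sqrt{L_A}+2L_A$.

\medskip
\noindent{\bf Proof of necessity:}
Let $\tau(z):=\E[\xi^2\ind{\xi^2>z}]$, a nonincreasing function with values in $[0,1]$ that depends on $m$. It suffices to show that every subsequence has a further subsequence along which the right side of \eqref{eq:goal} holds. By a diagonal argument we may therefore assume that $\tau(km)$ converges as $m\to\infty$ for every integer $k\ge1$. The limits are nonincreasing in $k$, so they converge as $k\to\infty$.

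Let $K$ run through the perfect squares larger than $2\sup_m\sum_jp_j$. Call a quantity $Q_{m,K}$ {\em negligible} if $\lim_K\limsup_m|Q_{m,K}|=0$. By the previous paragraph,
\begin{equation}\label{eq:flat}
\tau(\sqrt Km)-\tau(Km)\ \text{ is negligible.}
\end{equation}
Put $\tau_j:=\tau(K/p_j)$ and $\tau_0:=\tau(Km)$. Since $p_j\ge1/m$, we have $\tau_j\ge\tau_0$.

{\em Step 1: conditioning gives ${\cal L}_2$ convergence.} Fix $K$. Since $P(p_j\xi_j^2>K)\le p_j/K$, the event $\{\max_jp_j\xi_j^2\le K\}$ has probability at least $1/2$. Let ${\bs\eta}$ have the law of $\bxi$ conditioned on this event. Its coordinates are independent, and ${\bs\eta}^T\A{\bs\eta}-\tr\,\A\tendp0$. Write ${\bs\theta}:=\E{\bs\eta}$ and ${\bs\zeta}:={\bs\eta}-{\bs\theta}$. Because $\E\xi=0$,
\[
|\theta_j|\le2\,\E\left[|\xi|\ind{p_j\xi^2>K}\right]\le2\sqrt{p_j/K},\qquad\|{\bs\theta}\|^2\le C/K,\qquad\E\eta_j^2\le2 .
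\]
We use the Hoffmann-J{\o}rgensen inequality in the form given by \citet[Theorem 6.20]{LT}. For independent centered vectors $Y_j$ in a Banach space and a universal constant $C$,
\[
\Big(\E\Big\|\sum_jY_j\Big\|^8\Big)^{1/8}\le C\,\E\Big\|\sum_jY_j\Big\|+C\Big(\E\max_j\|Y_j\|^8\Big)^{1/8}.
\]
Let $Y_j$ be $\zeta_j$ times the $j$-th column of $\T^{1/2}$. Then $\|Y_j\|\le2\sqrt K$ and $\E\|\sum_jY_j\|^2\le2\sum_jp_j$. As $\|\T^{1/2}{\bs\theta}\|\le C$, it follows that $\E\|\T^{1/2}{\bs\eta}\|^8$ is bounded in $m$. Since $|{\bs\eta}^T\A{\bs\eta}|\le\|\T^{1/2}{\bs\eta}\|^2$, the quadratic form has a bounded fourth moment. Therefore $\E({\bs\eta}^T\A{\bs\eta}-\tr\,\A)^2\to0$.

{\em Step 2: an orthogonal decomposition.} We have
\[
{\bs\eta}^T\A{\bs\eta}-\tr\,\A=\sum_jA_{jj}(\eta_j^2-1)+{\bs\zeta}^T\A^\circ{\bs\zeta}+\left(2{\bs\theta}^T\A^\circ{\bs\zeta}+{\bs\theta}^T\A^\circ{\bs\theta}\right).
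\]
The last term has second moment at most $C/K$, because $\|\A^\circ\|\le C$ and $\|{\bs\theta}\|^2\le C/K$. The first two terms are orthogonal in ${\cal L}_2$. By Step 1,
\[
\limsup_m\bigg\{\Big[\sum_jA_{jj}(\E\eta_j^2-1)\Big]^2+\sum_jA_{jj}^2\Var(\eta_j^2)+2\sum_{j\ne k}A_{jk}^2\Var(\eta_j)\Var(\eta_k)\bigg\}\le\frac CK .
\]
For fixed $K$, both $\E\eta_j^2$ and $\Var(\eta_j)$ equal $1-\tau_j+o(1)$ uniformly in $j$, since $\max_jp_j\to0$. Also $\Var(\eta_j^2)\ge\E[\xi^4\ind{p_j\xi^2\le K}]-4$ and $\sum_jA_{jj}^2\le\sum_jp_j^2\to0$. Consequently, the three quantities
\begin{equation}\label{eq:three}
\sum_jA_{jj}\tau_j,\qquad\sum_jA_{jj}^2\,\E\left[\xi^4\ind{p_j\xi^2\le K}\right],\qquad\sum_{j,k}A_{jk}^2(1-\tau_j)(1-\tau_k)
\end{equation}
are negligible.

{\em Step 3: the tail contributions cannot cancel.} The $A_{jj}$ may have both signs, but we claim that $\sum_jp_j\tau_j$ is negligible as well. At most $Cm/\sqrt K$ indices have $p_j>\sqrt K/m$. By Cauchy--Schwarz and $\sum_jN_{jj}^2\le C/m$, the sum of $N_{jj}$ over these indices is at most $CK^{-1/4}$. The other indices have $\tau_j\le\tau(\sqrt Km)$. Thus
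\[
0\le\sum_jN_{jj}(\tau_j-\tau_0)\le CK^{-1/4}+C\left[\tau(\sqrt Km)-\tau(Km)\right],
\]
which is negligible by \eqref{eq:flat}. Now write
\[
\sum_jA_{jj}\tau_j=\tau_0\,\tr\,\A+\sum_jP_{jj}(\tau_j-\tau_0)+\sum_jR_{jj}(\tau_j-\tau_0).
\]
The left side is negligible, and so is the last sum, because $|R_{jj}|\le N_{jj}$. The other two terms are nonnegative, so each of them is negligible. As $\tr\,\A\ge c$, $\tau_0$ is negligible. The claim follows from $\sum_jp_j\tau_j=\tau_0\sum_jp_j+\sum_j(P_{jj}+N_{jj})(\tau_j-\tau_0)$.

{\em Step 4: conclusion.} Using $A_{jk}^2\le p_jp_k$ and $1\le(1-\tau_j)(1-\tau_k)+\tau_j+\tau_k$, we get
\begin{align*}
\|\A\|_F^2&\le\sum_{j,k}A_{jk}^2(1-\tau_j)(1-\tau_k)+C\sum_jp_j\tau_j,\\
L_A&\le\sum_jA_{jj}^2\,\E\left[\xi^4\ind{p_j\xi^2\le K}\right]+\sum_jp_j\tau_j .
\end{align*}
The right sides are negligible by \eqref{eq:three} and Step 3. The left sides do not depend on $K$, so they tend to zero. \qed

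\subsection{Proof of Corollary \ref{cor:simple}}

(i) Let $F$ be as in the proof of Lemma \ref{lem:L}. By Lemma \ref{lem:weights}(iv), for every $K$,
\[
L(a)\le F(m^{-1/4})\le Km^{-1/4}+\E[\xi^2\ind{\xi^2>K}].
\]
So uniform integrability implies LE.

(ii) In both cases $t\asymp m$ and $m\sum_ja_j^2\le C$. Applying Lemma \ref{lem:L}(ii) in both directions shows that LE is equivalent to $L(1/m,\ldots,1/m)=\E\min(\xi^2,\xi^4/m)\to0$. For GWASH, WD$_*$ is equivalent to $\|\bSigma\|^2/m\to0$. For LDSC with bounded LD scores the weights $w_j$ are bounded, so $\|\bSigma\W\bSigma\|/t\le C\|\bSigma\|^2/m$. \qed

\subsection{Proof of Corollary \ref{cor:defs}}

Since $0\le h_\beta^2\le1$, its convergence in ${\cal L}_2$ is equivalent to convergence in probability. The map $z\mapsto z/(z+1-h^2)$ is continuous and strictly increasing on $[0,\infty)$ and fixes $h^2$. Hence $h_\beta^2\tendp h^2$ if and only if $\bxi^T\bSigma\bxi/m\tendp1$. Apply Theorem \ref{thm:lln} with $\bP=\bSigma/m$ and $\R=\N=0$, and note that $\|\bSigma/m\|^2\le\tr(\bSigma^2)/m^2\le\|\bSigma/m\|$. \qed

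\subsection{Proof of Proposition \ref{prop:fixed}}

Let $\bDelta:=\B-(1+b)\bSigma/m$. By \eqref{eq:std}, $\tilde h^2-h_\beta^2\tendp0$ if and only if $\bxi^T\bDelta\bxi\tendp0$. For GWASH, $\bDelta$ is the difference of two positive semidefinite matrices with the same bounded trace. Hence its absolute eigenvalues have a bounded sum, $\|\bDelta\|_F^2\le C\|\bDelta\|$, and $m\Delta_{jj}\ge-C$.

We first express \eqref{eq:fixed} in terms of $\bDelta$. By \eqref{eq:ul}, $B_{jj}=(n\ul_j+m)/(mD)$. Since $b=m/D$, this gives $\Delta_{jj}=\ul_j/\sum_k\ul_k-1/m$. Next, by \eqref{eq:H}, $\bDelta$ differs from $\gamma\bSigma^2/t-\bSigma/m$ by $o(1)$ in norm, where $\gamma:=\tr\,\bH\asymp1$. Along a subsequence on which $\|\bSigma\|/m\to0$, both $\|\bDelta\|\to0$ and the first condition in \eqref{eq:fixed} reduce to $\|\bSigma\|^2/t\to0$. Along a subsequence on which $\|\bSigma\|\ge cm$, we have $\nu\to\infty$ and $\gamma\to1$, so they are again equivalent. Thus \eqref{eq:fixed} says that $\|\bDelta\|_F\to0$ and $\sum_j|\Delta_{jj}|\to0$.

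These conditions are sufficient, because $\E|\bxi^T\bDelta\bxi|\le\sqrt2\|\bDelta\|_F+\sum_j|\Delta_{jj}|$ for every law of $\xi$.

For necessity, first let $\xi$ be Gaussian. Diagonalizing $\bDelta$ shows that $\bxi^T\bDelta\bxi$ has a bounded fourth moment, so its variance $2\|\bDelta\|_F^2$ must tend to zero. Next let $\xi=\pm\sqrt m$ with probability $1/(2m)$ each, and $\xi=0$ otherwise. With probability at least $1/e$, exactly one coordinate is nonzero. Given this event, its index $J$ is uniform on $\{1,\ldots,m\}$ and $\bxi^T\bDelta\bxi=m\Delta_{JJ}$. Hence $m\Delta_{JJ}\tendp0$. This variable is bounded below, so its negative part tends to zero in mean. It also has mean $\tr\,\bDelta=0$. Therefore $\sum_j|\Delta_{jj}|=\E|m\Delta_{JJ}|\to0$. \qed

\end{document}
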